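# A short proof of the abstract Kastanas theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yung proved that in every closed triple satisfying Todorčević's axioms A1–A4, a set is Ramsey if and only if it is Kastanas Ramsey. We prove this directly from the axioms by applying one fusion lemma twice. The proof treats both players at once and never converts one strategy into another. We also prove a strengthening of Yung's companion theorem on analytic sets, which answers his question about the Suslin operation.

## 1. Introduction

Kastanas [Ka] characterised the Ramsey subsets of $[\mathbb N]^\infty$ by a game. His theorem was extended to selective coideals by Matet [M], to semiselective coideals by Di Prisco, Mijares and Uzcátegui [DMU], and to selective topological Ramsey spaces by Cano and Di Prisco [CD]. Yung removed the selectivity hypothesis from the last result. The definitions are recalled in §2.

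**Theorem 1** ([Y, Theorem 1.1]). *Let $(\mathcal R,\le,r)$ be a closed triple satisfying A1–A4. A subset of $\mathcal R$ is Kastanas Ramsey if and only if it is Ramsey.*

Yung's proof, the only one I know in this generality, has four parts.

1. A fusion diagonalises families of dense open sets [Y, Lemma 3.16].
2. This is applied to an auxiliary dense open family and combined with A4, to handle one round of a strategy for player II [Y, Lemma 3.17].
3. Part 2 is applied after every finite play, to turn a strategy for II into a strategy for I [Y, Proposition 3.14].
4. A separate construction turns a strategy for I into a homogeneous neighbourhood [Y, Proposition 3.13]. This part is quoted from [CD]. Yung notes that the proof there assumes that depth increases strictly along initial segments, and he omits the modification needed in general.

**What is new.** The main contribution is the proof of Theorem 1 in §3. Its idea is to postpone the pigeonhole principle until the game is out of the way. Given a strategy for either player, one fusion labels finite approximations with finite plays, whenever a suitable play exists. This leaves a single colouring of the approximations, labelled or unlabelled. A second fusion applies A4 to that colouring, and the colour "unlabelled" turns out to be impossible.

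Thus the dense open families, the one-round lemma, the transfer from II to I and the separate argument for I are no longer needed. The proof quotes no theorem, and in particular does not use the abstract Ellentuck theorem. It makes no assumption about countability or strict increase of depth.

Fusion is standard [T], and building a homogeneous set from plays of a strategy goes back to [Ka]. The device of selecting a continuation of a play whenever one exists appears in de Rancourt's work on Gowers spaces [dR, §2]. There it is used one level at a time, with an almost-inclusion order in which decreasing sequences have lower bounds. We need no such order.

Section 4 is independent of §3. It proves Yung's second theorem, on analytic sets, in a stronger form that answers [Y, Question 1]. His comparison with Gowers spaces is not treated here.

## 2. Definitions

We work in ZFC. Let $\le$ be a quasi-order on a nonempty set $\mathcal R$. Each $A\in\mathcal R$ has *approximations* $r_n(A)$ for $n<\omega$, and $\mathcal{AR}$ is the set of all approximations.

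**A1.** We have $r_0(A)=\emptyset$. The sequence $(r_n(A))_n$ determines $A$. If $r_n(A)=r_m(B)$, then $n=m$ and $r_k(A)=r_k(B)$ for all $k<n$.

For $b=r_n(A)$, write $|b|=n$, and write $a\sqsubseteq b$ if $a=r_k(A)$ for some $k\le n$. If $n>0$, put $b^-=r_{n-1}(A)$. We regard $\mathcal R$ as a subspace of $\mathcal{AR}^\omega$, with $\mathcal{AR}$ discrete. The triple is *closed* if this subspace is closed. Put
$$[b,B]=\{C\le B: r_{|b|}(C)=b\},\qquad [n,B]=[r_n(B),B],$$
$$S(b,B)=\{r_{|b|+1}(C): C\in[b,B]\}.$$

**A2.** There is a quasi-order $\le_{\rm fin}$ on $\mathcal{AR}$ such that:

1. each set $\{a:a\le_{\rm fin}b\}$ is finite;
2. $A\le B$ if and only if $\forall n\,\exists m\ r_n(A)\le_{\rm fin}r_m(B)$;
3. if $a\sqsubseteq b\le_{\rm fin}c$, then $a\le_{\rm fin}d$ for some $d\sqsubseteq c$.

Let $\operatorname{depth}_B(b)$ be the least $n$ with $b\le_{\rm fin}r_n(B)$, or $\infty$ if there is none. In the next two axioms, $n=\operatorname{depth}_B(b)<\infty$.

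**A3.**

1. $[b,C]\ne\emptyset$ for every $C\in[n,B]$.
2. If $D\le B$ and $[b,D]\ne\emptyset$, there is $C\in[n,B]$ with $\emptyset\ne[b,C]\subseteq[b,D]$.

**A4.** For every $L\subseteq\mathcal{AR}$ there is $C\in[n,B]$ such that $S(b,C)$ is contained in or disjoint from $L$.

By A2(2) and A3(1), $[b,B]\neq\emptyset$ if and only if $\operatorname{depth}_B(b)<\infty$. By A3(1), the element $C$ in A4 may instead be taken in $[b,B]$.

We use one fact about limits in a closed triple.

> **(L)** If $C_0\ge C_1\ge\cdots$ and each sequence $(r_k(C_n))_n$ is eventually constant, then $(C_n)$ has a limit in $\mathcal R$, and the limit is $\le C_n$ for all $n$.

Indeed, the limit exists by closedness. Each of its approximations is an approximation of some $C_m\le C_n$, so A2(2) applies.

**The game.** Suppose $[a,A]\ne\emptyset$. The *Kastanas game* $K[a,A]$ has rounds $0,1,2,\dots$ and starts at the position $(a,A)$. In a round starting at $(b,B)$:

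- player I plays some $C\in[b,B]$;
- player II plays a pair $(c,D)$ with $c^-=b$ and $D\in[c,C]$, which becomes the new position.

The *outcome* is the element of $\mathcal R$ having all the approximations played by II. By (L), it exists and belongs to $[b,B]$ for every position $(b,B)$ of the play. A strategy *reaches* $\mathcal Y\subseteq\mathcal R$ if all plays following it have outcome in $\mathcal Y$.

A set $\mathcal X\subseteq\mathcal R$ is *Ramsey* if, whenever $[a,A]\neq\emptyset$, there is $B\in[a,A]$ with $[a,B]\subseteq\mathcal X^c$ or $[a,B]\subseteq\mathcal X$.

It is *Kastanas Ramsey* if, whenever $[a,A]\neq\emptyset$, there is $B\in[a,A]$ such that in $K[a,B]$ either I has a strategy reaching $\mathcal X^c$ or II has a strategy reaching $\mathcal X$.

## 3. Proof of Theorem 1

We state the usual fusion construction in a form that allows each choice to depend on the earlier ones.

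**Lemma 2 (Fusion).** *Let $[a,A]\ne\emptyset$. There is a procedure that visits approximations $b\sqsupseteq a$ one at a time, each at most once. On visiting $b$, it presents a nonempty set $[b,C_b]$, from which we may choose any element $D_b$. Whatever our choices, it produces $B\in[a,A]$ such that, for every $b\sqsupseteq a$ with $[b,B]\ne\emptyset$:*

*(i) $b$ was visited, and if $b\neq a$, it was visited after $b^-$;*

*(ii) $[b,B]\subseteq[b,D_b]\subseteq[b,C_b]$.*

*Proof.* Keep a current element $C$, initially $A$, and let $d=\operatorname{depth}_A(a)$. At stage $n=d,d+1,\dots$, visit all $b\sqsupseteq a$ with $\operatorname{depth}_C(b)=n$, shorter ones first. There are finitely many by A2(1). On visiting $b$, put $C_b=C$. Once $D_b$ is chosen, use A3(2) to replace $C$ by some $C'\in[n,C]$ with $[b,C']\subseteq[b,D_b]$.

From the start of stage $n$ onwards, $r_n(C)$ does not change, so neither does the set of approximations of depth $n$ in $C$. Hence each step is legitimate and nothing is visited twice.

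By (L), the values of $C$ converge to some $E$ below all of them. Since $E\in[d,A]$, A3(1) gives an element $B\in[a,E]$. If $b\sqsupseteq a$ and $[b,B]\ne\emptyset$, then $\operatorname{depth}_E(b)$ is finite. By A2(3), depth is nondecreasing along $\sqsubseteq$. So $b$ was visited at stage $\operatorname{depth}_E(b)\ge d$, and after $b^-$ if $b\ne a$. Finally, (ii) holds because $B$ is below every value of $C$. ∎

**Proposition 3.** *If either player has a strategy in $K[a,A]$ reaching $\mathcal Y$, then $[a,H]\subseteq\mathcal Y$ for some $H\in[a,A]$.*

*Proof.* Fix such a strategy $\sigma$. A *state* is a finite play following $\sigma$ in which the opponent is to move. It *ends at* $(b,D)$ if $b$ is the last approximation and $D$ the last element of $\mathcal R$ that have appeared, counting the initial position. A *child* of a state is a state extending it by one move of each player. Whichever player uses $\sigma$, we have:

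> **(∗)** If a state ends at $(b,D)$ and $C\in[b,D]$, then it has a child ending at some $(c,E)$ with $c^-=b$ and $E\in[c,C]$.

To see this, let the opponent play $C$ (if the opponent is I) or $(r_{|b|+1}(C),C)$ (if the opponent is II), and let $\sigma$ reply.

**Step 1: label approximations with states.** Label $a$ with the shortest state $p_a$, which is either empty or consists of I's opening move. It ends at some $(a,A')$ with $\emptyset\ne[a,A']\subseteq[a,A]$. Apply Lemma 2 to $[a,A']$, with the following rule on visiting $c\ne a$:

> If $c^-$ has a label $p_{c^-}$ with a child ending at $(c,E)$ for some $E\in[c,C_c]$, choose one such child as the label $p_c$, and put $D_c=E$.

At all other visits choose $D_c$ arbitrarily and assign no new label. Let $B$ be the resulting element, and let $L$ be the set of labelled approximations. We claim that
$$b\in L\ \text{ and }\ C\in[b,B]\quad\Longrightarrow\quad S(b,C)\cap L\ne\emptyset. \tag{1}$$

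Indeed, $p_b$ ends at $(b,D)$, where $D=A'$ if $b=a$ and $D=D_b$ otherwise. In both cases $C\in[b,B]\subseteq[b,D]$. By (∗), $p_b$ has a child ending at some $(c,E)$ with $c\in S(b,C)$ and $E\in[c,C]\subseteq[c,B]$. By (i), $c$ was visited after $b$, and by (ii), $E\in[c,C_c]$. So a suitable child existed when $c$ was visited, and $c$ received a label. This proves (1).

**Step 2: apply the pigeonhole principle.** Apply Lemma 2 again, now to $[a,B]$. On visiting $b$, use A4 to choose an element $D'_b$ such that $S(b,D'_b)$ is contained in or disjoint from $L$. Let $H\in[a,B]$ be the result. By (ii), for every $b\sqsupseteq a$ the set $S(b,H)$ is contained in or disjoint from $L$.

Let $Z\in[a,H]$. If $b=r_n(Z)\in L$, then (1) with $C=Z$ shows that $S(b,H)$ meets $L$. Hence $S(b,H)\subseteq L$, and so $r_{n+1}(Z)\in L$. Since $a\in L$, induction shows that $r_n(Z)$ is labelled for every $n\ge|a|$.

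Each of these labels after the first is a child of the preceding one. Together they form a play following $\sigma$ with outcome $Z$. Therefore $Z\in\mathcal Y$. ∎

*Proof of Theorem 1.* A Kastanas Ramsey set $\mathcal X$ is Ramsey by Proposition 3, applied with $\mathcal Y=\mathcal X^c$ or $\mathcal Y=\mathcal X$. Conversely, every outcome of $K[a,B]$ lies in $[a,B]$. So if $[a,B]\subseteq\mathcal X^c$, any strategy for I reaches $\mathcal X^c$, and if $[a,B]\subseteq\mathcal X$, any strategy for II reaches $\mathcal X$. ∎

**Remark.** The two intermediate propositions of [Y] also follow. If II has a strategy reaching $\mathcal Y$, then so does I, who simply opens with $H$. If $\sigma$ is a strategy for I, then A4 is not needed. In that case the approximation $c$ in (∗) is $r_{|b|+1}(C)$, so Step 1 already labels $r_n(Z)$ for all $Z\in[a,B]$ and $n\ge|a|$.

## 4. Analytic sets and the Suslin operation

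A *wA2-space* is a closed triple satisfying A1–A3 with "finite" replaced by "countable" in A2(1). Axiom A4 is not assumed. Fact (L) and the definitions of §2 apply unchanged.

Yung proved that analytic subsets of a wA2-space with countable $\mathcal{AR}$ are Kastanas Ramsey [Y, Theorem 1.2]. He asked for a result about wA2-spaces that directly implies, under A1–A4, that the Ramsey sets are closed under the Suslin operation [Y, Question 1]. The following theorem gives both.

**Theorem 4.** *In a wA2-space, suppose that for each nonempty $s\in\omega^{<\omega}$ the set $\mathcal F_s$ is closed or Ramsey. Put*
$$\mathcal X=\bigcup_{f\in\omega^\omega}\ \bigcap_{n\ge1}\mathcal F_{f\restriction n}.$$
*Then in every game $K[a,A]$, either I has a strategy reaching $\mathcal X^c$ or II has a strategy reaching $\mathcal X$. In particular, $\mathcal X$ is Kastanas Ramsey.*

Yung's proof for analytic sets transfers strategies from a Borel game on an auxiliary space $\mathcal R\times2^\omega$. He remarks that one could instead follow Rosendal's argument [R], and we take that route. Lemma 5 is a version of [Y, Lemma 3.5], which is modelled on [R, Lemma 4]. The new point is that Ramsey sets may be allowed in the scheme. The only determinacy we use is the Gale–Stewart theorem: open games with moves from an arbitrary set are determined [Ke, 20.1].

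Call a position $(b,B)$ *$\mathcal Y$-large* if I has no strategy in $K[b,B]$ reaching $\mathcal Y^c$. A $\mathcal Y$-large position $(b,B)$ has two immediate properties:

- $[b,B]$ meets $\mathcal Y$, since all outcomes lie in $[b,B]$.
- $(b,C)$ is $\mathcal Y$-large for every $C\in[b,B]$, since a strategy for I in $K[b,C]$ is also one in $K[b,B]$.

**Lemma 5.** *If $(a,A)$ is $\bigcup_k\mathcal Y_k$-large, then II has a strategy in $K[a,A]$ ensuring that, for some $k$, her move in round $k$ is $\mathcal Y_k$-large.*

*Proof.* This goal is open. If II cannot ensure it, then I has a strategy $\sigma$ preventing it. We obtain a contradiction by describing a strategy for I whose outcomes avoid every $\mathcal Y_k$.

Player I keeps a growing finite list of auxiliary plays, in each of which he follows a fixed strategy. He begins with one play following $\sigma$, and copies its opening move in the real play. He maintains the following after each real move: all the plays have the same current approximation, and his real move is below his latest move in each auxiliary play.

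Suppose II answers $(b,B)$ in round $k$. This would also be a legal answer in every auxiliary play. As a legal answer to $\sigma$, it is not $\mathcal Y_k$-large. So I starts a new auxiliary play of $K[b,B]$, following a strategy that reaches $\mathcal Y_k^c$. Let $D$ be its opening move.

He now goes through the older auxiliary plays in turn. In each he enters $(b,D)$ as II's move, and replaces $D$ by the reply of that play's strategy. These moves are legal because $D$ only decreases within $[b,B]$. His next real move is the final $D$, which maintains the stated condition.

All the auxiliary plays have the same outcome as the real play. That outcome therefore avoids every $\mathcal Y_k$. ∎

*Proof of Theorem 4.* Put $\mathcal X_s=\bigcup_{f\supset s}\bigcap_{n\ge1}\mathcal F_{f\restriction n}$. Then $\mathcal X_\emptyset=\mathcal X$ and $\mathcal X_s=\bigcup_k\mathcal X_{s^\frown k}$. Also $\mathcal X_s\subseteq\mathcal F_t$ whenever $t$ is a nonempty initial segment of $s$.

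Suppose I has no strategy reaching $\mathcal X^c$, so that $(a,A)$ is $\mathcal X_\emptyset$-large. Player II plays in phases. From an $\mathcal X_s$-large position, she follows Lemma 5 until it prescribes a move $(b,B)$ that is $\mathcal X_{s^\frown k}$-large for some $k$.

If $\mathcal F_{s^\frown k}$ is Ramsey, she first shrinks $B$ within $[b,B]$ so that $[b,B]$ is contained in or disjoint from $\mathcal F_{s^\frown k}$. The move remains legal and $\mathcal X_{s^\frown k}$-large, so in fact $[b,B]\subseteq\mathcal F_{s^\frown k}$. In either case she then plays $(b,B)$ and begins the next phase with $s^\frown k$.

This produces $f\in\omega^\omega$ and $\mathcal X_{f\restriction n}$-large positions $(b_n,B_n)$ with $|b_n|\to\infty$. The outcome $Z$ lies in every $[b_n,B_n]$. Fix $n\ge1$.

- If $\mathcal F_{f\restriction n}$ is Ramsey, then $Z\in[b_n,B_n]\subseteq\mathcal F_{f\restriction n}$.
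- Otherwise it is closed. For each $m\ge n$, the set $[b_m,B_m]$ contains a point of $\mathcal X_{f\restriction m}\subseteq\mathcal F_{f\restriction n}$. These points converge to $Z$, so again $Z\in\mathcal F_{f\restriction n}$.

Thus $Z\in\mathcal X$. ∎

If $\mathcal{AR}$ is countable, then $\mathcal R$ is Polish, and its analytic subsets are exactly the results of the Suslin operation on closed sets [Ke, 25.7]. So Theorem 4 contains [Y, Theorem 1.2].

Under A1–A4, Theorems 1 and 4 together show that the Ramsey sets include the closed sets and are closed under the Suslin operation. This recovers Todorčević's result [T] in the way requested in [Y, Question 1].
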